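\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\E}{\mathrm{ell}}
\newcommand{\ab}{\mathrm{ab}}
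\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Galois images of once-punctured CM elliptic curves]{On the images of outer Galois representations associated to once-punctured elliptic curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the graded Lie algebra of the Galois action on the pro-$p$ fundamental group of a once-punctured elliptic curve with complex multiplication by a field of class number one, when $j\neq 0,1728$ and the elliptic Soul\'e characters are nontrivial. Up to at most one dimension, it is the subalgebra of the Lie algebra of the generic elliptic curve cut out by the factorization formula of Ishii and Goto. We prove the same result unconditionally for the mixed Hodge structure on the fundamental group.
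\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

Fix one of the seven imaginary quadratic fields $K$ with class number one and unit group $\{\pm1\}$. Its discriminant is $-d$ with $d\in\{7,8,11,19,43,67,163\}$. Fix also an elliptic curve $E/K$ with complex multiplication by $O_K$ and a prime $p\ge5$ that splits as $\p\bar\p$. This paper asks how large the image of
\[
G_K\to\Out(\Pi)
\]
is, where $\Pi$ is the pro-$p$ geometric fundamental group of $X=E\setminus O$.

Write $\Pi(n)$ for the lower central series and $F^nG_K$ for the kernel of the outer action on $\Pi/\Pi(n+1)$. The \emph{Galois Lie algebra} of $X$ is
\[
\fg\coloneqq\bigoplus_{n\ge1}(F^nG_K/F^{n+1}G_K)\otimes\Q_p .
\]
The decomposition $V_pE=V_\p E\oplus V_{\bar\p}E$ makes it bigraded, with bidegrees in
\[
I\coloneqq\{(m_1,m_2)\in\Z_{\geq 1}^2 : m_1\equiv m_2\bmod2\}\setminus\{(1,1)\}.
\]

For the projective line minus three points, the corresponding Lie algebra is free on one generator in each odd degree $\ge3$. This is the Deligne--Ihara conjecture, proved by Hain--Matsumoto \cite{HM03} and Brown \cite{Br12}. By analogy, Ishii \cite{Is23b} conjectured that $\fg$ is free on one generator in each bidegree $\m\in I$. He proved that such elements generate $\fg$ if certain second cohomology groups vanish, but found that Pollack's relations refute freeness for our seven fields \cite[Theorem 1.2 and Remark 1.9]{Is26}. As far as we know, no other description of $\fg$ has been proposed.

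We describe $\fg$ by comparing it with the Galois Lie algebra $\fu$ of the \emph{generic} once-punctured elliptic curve, which contains it. The Lie algebra $\fu$ is defined over $\Q$ and depends on neither $K$ nor $p$. It is generated by explicit derivations $e_{\m}$ of bidegree $\m\in I$, attached to Eisenstein series, and by derivations $z_m$ of bidegree $(m,m)$ for odd $m\ge3$, attached to zeta values (cf. Section \ref{2.1}). To embed $\fg$ in $\fu$, we use a basis $x\in V_\p E$, $y\in V_{\bar\p}E$ such that $x\wedge y$ generates $\bigwedge^2H_1(E(\C),\Z)$. The coordinate of $e_{\m}$ is then a multiple of the elliptic Soul\'e character $\chi^{\E}_{\m}$ of \cite{Na95,IG24}, and that of $z_m$ is a multiple of the Soul\'e character $\chi_m$.

\begin{dfn}
Let $\chi_K$ be the Dirichlet character of $K$. We write $e_m\coloneqq e_{(m,m)}$, and for odd $m\ge3$ we define the positive rational number
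\[
c_m\coloneqq-\frac{B_{m,\chi_K}}{2\cdot m!\,(-d)^{(m-1)/2}}=\Bigl(\frac{\sqrt d}{2\pi}\Bigr)^{m}L(m,\chi_K).
\]
\end{dfn}

For odd $m$, Ishii and Goto \cite[Theorem 1.7]{IG24} express $\chi^{\E}_{(m,m)}$ as a multiple of $\chi_m$. This imposes one linear equation on $\fg_{(m,m)}$, as noted in \cite[Remark 1.7]{Is26}. Our main theorem says that there is at most one further equation.

\begin{thm}[cf. Section \ref{3.2}]\label{thm:main}
Assume that $\chi^{\E}_{\m}\neq0$ for every $\m\in I$. Then $\fg$ contains $[\fu,[\fu,\fu]]$, and for every $\n\neq(8,8)$ we have
\[
\fg_{\n}=
\begin{dcases}
\Q_p\,(z_m-c_me_m)+[\fu,\fu]_{\n}&\text{if $\n=(m,m)$ with $m$ odd,}\\
\fu_{\n}&\text{otherwise.}
\end{dcases}
\]
The codimension of $\fg_{(8,8)}$ in $\fu_{(8,8)}$ is an integer $\lambda\in\{0,1\}$ independent of $K$ and $p$.
\end{thm}

The Hodge-theoretic counterpart needs no hypothesis. The real mixed Hodge structure on the unipotent fundamental group of $X(\C)$ is encoded by Deligne's derivation $\delta$ of the associated graded Lie algebra. Let $\fh$ be the complex Lie algebra of outer derivations generated by the Hodge components of $\delta$. Modulo inner derivations, this is the Lie algebra of the unipotent radical of the Tannaka group of that mixed Hodge structure.

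\begin{thm}[cf. Section \ref{3.2}]\label{thm:Hodge}
The conclusions of Theorem \ref{thm:main} hold unconditionally for $\fh$, with $\C$ in place of $\Q_p$ and the same integer $\lambda$.
\end{thm}

\begin{rmk}\label{rmk:hyp}\,
\begin{enumerate}
\item We do not prove the hypothesis of Theorem \ref{thm:main}. It is expected always to hold, and it is necessary: if $\chi^{\E}_{\m}=0$, then no element of $\fg$ has a nonzero $e_{\m}$-coordinate. It follows from the vanishing of the groups $H^2(O_K[1/p],\Q_p(\m))$ \cite[Theorem 1.5]{Is23a}. By \cite[Lemma 1.5]{Is26} it therefore holds if the ray class field $K(p)$ has class number prime to $p$ and $K(p^2)$ has two primes above $p$. An example is $(K,p)=(\Q(\sqrt{-19}),7)$.
\item We expect $\lambda=1$, cf. Remark \ref{rmk:lambda}. This is a finite question about $\fu$ in degree $16$, which we leave open.
\end{enumerate}
\end{rmk}

Theorem \ref{thm:main} has two corollaries. The first shows in particular that the upper bounds of \cite[Remark 1.6]{Is26} are attained up to degree $12$.

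\begin{cor}[cf. Section \ref{3.3}]\label{cor:dim}
Under the hypothesis of Theorem \ref{thm:main}, we have $\dim\fg_{\n}=\dim\fh_{\n}$ for every $\n$, and this number is independent of $K$ and $p$. In total degrees $4,6,8,10,12$, the dimensions of $\fg$ are $3,5,10,24,50$.
\end{cor}

The second is an open image theorem. Let $U_n\subset\Out(\Pi/\Pi(n+2))$ be the image of the subgroup of $\pi_1(\mathcal M_{1,1/\Q})$ that acts trivially on $T_pE$. It is a $p$-adic Lie group whose dimension grows exponentially with $n$.

\begin{cor}[cf. Section \ref{3.3}]\label{cor:open}
Under the same hypothesis, the image of $G_{K(E[p^\infty])}$ in $U_n$ has codimension at most $n/4+1$ and contains an open subgroup of $[U_n,[U_n,U_n]]$.
\end{cor}

The difficulty in Theorem \ref{thm:main} is that $\fg$ misses infinitely many generators of $\fu$. Inside a free Lie algebra, such a subalgebra would have exponentially growing codimension. Here the relations of $\fu$, found by Pollack and lifted by Brown and Hain--Matsumoto, recover the missing brackets. The relations attached to cusp forms show that $e_3,e_5,e_7,\dots$ commute modulo the other $e_{\m}$, except for the pair $e_3,e_5$. The relations attached to Eisenstein series then give a linear system for the missing brackets. We show that this system is a contraction for a suitable Hermitian norm, in both the $p$-adic and the Hodge setting. This uses the exact constant in the formula of Ishii and Goto and the inequality $d\ge7$. Two cubic relations deal with the exceptional pair.

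Section \ref{2.1} recalls the structure of $\fu$, and Sections \ref{2.2} and \ref{2.3} derive the relations we need. Section \ref{3.1} proves a purely algebraic generation theorem. We deduce the two theorems in Section \ref{3.2} and the corollaries in Section \ref{3.3}.

\subsection*{Notation}
\begin{itemize}
\item The lower central series of $\fu$ is $\fu=\fu^1\supset\fu^2\supset\cdots$. We keep the letter $\fu$ after extending scalars. In Sections \ref{2} and \ref{3.1} the scalars are $\C$.
\item A bidegree $(m,m)$ is called \emph{diagonal}.
\item We put $b_k\coloneqq B_k/k!$, so that $|b_k|=2\zeta(k)/(2\pi)^k$ for even $k\geq 2$.
\end{itemize}

\section{Preliminaries}\label{2}

\subsection{The Lie algebra of the generic curve}\label{2.1}

Let $x,y$ be a basis of the integral homology of the Tate curve, with $y$ the vanishing cycle, and let $H$ be their span. For even $k\ge0$, let $\epsilon_k$ be Tsunogai's derivation of the free Lie algebra on $H$. It has bidegree $(k-1,1)$ and is characterized by
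\[
\epsilon_k(x)=\ad(x)^k(y),\qquad\epsilon_k([x,y])=0 .
\]
We have $\epsilon_0=y\,\partial/\partial x\in\mathfrak{sl}(H)$, and we work modulo the inner derivation $\epsilon_2$. For $k\ge4$ there is a unique $\mathrm{SL}(H)$-equivariant map $f\mapsto\epsilon(f)$ on $\Sym^{k-2}H$ with $\epsilon(x^{k-2})=\epsilon_k$. We denote its image by $\mathsf E_k$ and put
\[
\epsilon(1)\coloneqq0,\qquad e_{\m}\coloneqq\epsilon(x^{m_1-1}y^{m_2-1}).
\]
We write quadratic expressions by means of the linear map
\[
\langle f(x_1,y_1)g(x_2,y_2)\rangle\coloneqq[\epsilon(f),\epsilon(g)],
\]
and we put $D\coloneqq x_1y_2-y_1x_2$. For a cusp form $f$ of weight $k$ on $\mathrm{SL}_2(\Z)$, let $r_f^+$ and $r_f^-$ be the even and odd parts of $\int_0^{i\infty}f(\tau)(x_1-\tau x_2)^{k-2}d\tau$.

The Tannaka group of universal mixed elliptic motives \cite{HM20} acts by outer automorphisms on the unipotent fundamental group of the once-punctured Tate curve. Its image $\mathcal G$ is an extension of $\mathrm{GL}(H)$ by a prounipotent group $\mathcal U$, and $\fu$ is the graded Lie algebra of $\mathcal U$. Over $\Q_p$, the group $\mathcal G$ is the Zariski closure of the image of $\pi_1(\mathcal M_{1,1/\Q})$. It also contains the image of the Tannaka group of the mixed Hodge structure attached to each fibre.

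\begin{thm}[Hain--Matsumoto, Brown, Takao]\label{thm:HM}
There are $\mathrm{SL}(H)$-invariant elements $z_m\in\fu_{(m,m)}$, for odd $m\ge3$, with the following properties.
\begin{enumerate}
\item The $\mathsf E_k$ generate, as a Lie algebra, the ideal $\fu^{\mathrm{geom}}$ that comes from geometric monodromy. The quotient $\fu/\fu^{\mathrm{geom}}$ is free on the $z_m$.
\item The fibre at the tangent vector $\partial/\partial q$ at the cusp is a mixed Tate motive over $\Z$. The unipotent radical of its motivic Galois group maps onto the span of the elements $z_m-\epsilon(y^{m-1})$ in $\fu^{\ab}$.
\item For $f\in\Sym^{k-2}H$ with $k\ge4$, we have
\[
[z_m,\epsilon(f)]\equiv\frac{b_{m+k-1}}{b_k}\,\langle D^{m-1}f(x_2,y_2)\rangle\bmod\fu^3 .
\]
\item For every cusp form $f$ and every $\nu\ge0$, we have $\langle D^\nu r_f^{\pm}(x_1,x_2)\rangle\in\fu^3$, where the sign is $(-1)^\nu$.
\end{enumerate}
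\end{thm}

The freeness in (1) follows from Oda's conjecture \cite{Ta12} and from \cite{Br12}. The rest is in \cite{HM20}. Assertions (3) and (4), which lift relations of Pollack \cite{Po09}, are \cite[Theorem 25.1]{HM20}; see also \cite[\S20]{Br14}. Our normalization of $z_m$ in (2) and (3) is that of \cite[\S1.3]{DD24}.

On the maximal metabelian quotient of the free Lie algebra, $\epsilon(f)$ sends $h\in H$ to $hf\cdot[x,y]$. This defines an equivariant map $\fu^{\ab}\to\C[x,y]$ with $\epsilon(f)\mapsto f$, and it kills the invariants $z_m$. Together with (1), this shows that the $e_{\m}$ and the $z_m$ form a basis of $\fu^{\ab}$.

\subsection{Quadratic relations on the diagonal}\label{2.2}

\begin{dfn}
We call $e_3,e_5,e_7,\dots$ \emph{special} and all other $e_{\m}$ \emph{ordinary}. Let $\fl=\bigoplus_r\fu^r/\fu^{r+1}$, and call $r$ the \emph{length}. Let $J\subset\fl$ be the ideal generated by the ordinary elements, and put $\bar\fl\coloneqq\fl/J$.
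\end{dfn}

The Lie algebra $\bar\fl$ is generated by the $z_m$ and the special $e_m$. In particular it lives in diagonal bidegrees.

\begin{lmm}\label{lmm:cusp}
For odd $m,m'\geq3$, we have $[e_m,e_{m'}]=0$ in $\bar\fl$ unless $\{m,m'\}=\{3,5\}$.
\end{lmm}

\begin{proof}
Fix the even number $n=m+m'$. We may assume $n\ge10$. For $0<j\le n-6$ with $j\equiv n-2\bmod4$, put
\[
w_j\coloneqq\frac{[e_{(n+j)/2},\,e_{(n-j)/2}]}{(\frac{n+j}2-1)!\,(\frac{n-j}2-1)!}\in\bar\fl,
\]
and put $w_j=0$ for all other $j>0$. We must show that every $w_j$ vanishes.

Let $l\le n-2$ be even, and let $f$ be a cuspidal eigenform of weight $2l+2$. Write $r_f^+=\sum_jr_jx_1^{l+j}x_2^{l-j}$, so that $r_{-j}=-r_j$. Apply $\ad(\epsilon_0)^l/l!$ to Theorem \ref{thm:HM} (4) with $\nu=n-2-l$. Put $2\alpha=l+j$, $2\beta=l-j$ and $2\gamma=\nu$. The coefficient of $(x_1y_1)^{\alpha+\gamma}(x_2y_2)^{\beta+\gamma}$ in the result is $(-1)^\gamma r_j$ times
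\[
\sum_i(-1)^i\binom{2\alpha}{\alpha+i}\binom{2\beta}{\beta+i}\binom{2\gamma}{\gamma+i}
=\frac{(\alpha+\beta+\gamma)!\,(2\alpha)!\,(2\beta)!\,(2\gamma)!}{\alpha!\,\beta!\,\gamma!\,(\alpha+\beta)!\,(\beta+\gamma)!\,(\gamma+\alpha)!},
\]
where the equality is Dixon's identity. All other monomials give brackets of ordinary elements. After removing the factors independent of $j$, we obtain
\begin{equation}\label{eq:w}
\sum_{0<j\le l}(l+j-1)!!\,(l-j-1)!!\;r_j\,w_j=0 .
\end{equation}
Expressing the periods by $L$-values gives $r_l\neq0$ and
\[
\varrho_l\coloneqq-\frac{r_l}{r_{l-2}}=\frac1{2\pi^2}\,\frac{L(f,2l+1)}{L(f,2l-1)} .
\]
For $l\ge8$, Deligne's bound places both $L$-values between $\zeta(6)^{-2}$ and $\zeta(6)^2$. Hence $0<\varrho_l<1/10$.

In weights $18$, $22$ and $26$, the period relations determine $(r_2,r_4,\dots,r_{l-2})$ up to a scalar. The three vectors are
\[
(26,-25,8),\quad(-85,136,-105,32),\quad(1292,-3135,4466,-3395,1032).
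\]
Suppose $n\equiv2\bmod4$. For $l=8,10$, equation \eqref{eq:w} reads
\[
5w_4+104\varrho_8w_8=0,\qquad w_4+4w_8=0 .
\]
So $w_4=w_8=0$. If $n=10$, only the first equation is available, but then $w_8=0$ by definition.

Suppose $n\equiv0\bmod4$. For $l=8,10,12$, equation \eqref{eq:w} reads
\[
\begin{pmatrix}15&44&0\\595&4095&134368\varrho_{10}\\114&1595&9804\end{pmatrix}
\begin{pmatrix}w_2\\w_6\\w_{10}\end{pmatrix}=0 .
\]
The determinant is $35245\cdot9804-18909\cdot134368\varrho_{10}>0$, so $w_2=w_6=w_{10}=0$. If $n=12$, then $w_{10}=0$ by definition and the first two rows suffice.

Finally, for $j\ge12$ we use \eqref{eq:w} with $l=j$ and conclude by induction, since $r_l\neq0$.
\end{proof}

\begin{cor}\label{cor:comm}
Put $z_5'\coloneqq z_5+\frac1{264}e_5$, and $z_m'\coloneqq z_m$ for $m\ne5$. In $\bar\fl$, every $z_m'$ commutes with every special element.
\end{cor}

\begin{proof}
By Theorem \ref{thm:HM} (3), the class of $[z_m,e_{m'}]$ in $\bar\fl$ is a multiple of
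\[
[e_{(m+1)/2},\,e_{m'+(m-1)/2}].
\]
By Lemma \ref{lmm:cusp} it vanishes unless $(m,m')=(5,3)$. In that case we get
\[
[z_5,e_3]=6\,\frac{b_{10}}{b_6}\,[e_3,e_5]=\frac1{264}[e_3,e_5].\qedhere
\]
\end{proof}

\subsection{Two cubic relations}\label{2.3}

\begin{lmm}\label{lmm:cubic}
For $k=6$ and for $k=10$, there is a relation of bidegree $(k+13,3)$ of the form
\[
\sum_{a,b\ge4}\kappa_{a,b}\,[\epsilon_a,[\epsilon_b,\epsilon_0]]+\Theta=0 .
\]
Here $\Theta$ is a Lie polynomial of length three in $\epsilon_4,\epsilon_6,\epsilon_8,\dots$. The part of $\Theta$ involving only $\epsilon_6$ and $\epsilon_{10}$ is a nonzero multiple of $[\epsilon_k,[\epsilon_6,\epsilon_{10}]]$.
\end{lmm}

\begin{proof}
For $k=6$ this is the relation \cite[(C.2)]{BMS16}, in which the coefficient is $-7150$. For $k=10$ we compute the coefficient in the polynomial model of \cite{BS17,Br17}. There $\epsilon_a$ corresponds to $u^{a-2}$ and the commutator corresponds to the linearized Ihara bracket. We first write out this model for triple brackets.

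Let $t=(t_1,t_2,t_3)$ have sum zero. Put $s_i=t_i^2$, $q=(s_1+s_2+s_3)/2$, $C=s_1s_2s_3$ and
\begin{gather*}
\phi(s)=\prod_i(s-s_i)=s(s-q)^2-C,\qquad V=(s_2-s_1)(s_2-s_3)(s_3-s_1),\\
Y_{a,b}=V^{-1}\sum_{i\in\Z/3}(s_i^a-s_{i+1}^a)\,s_{i+2}^b .
\end{gather*}
For $a,b\ge1$, the function $Y_{a,b}$ is a polynomial in $q$ and $C$. We also have $Y_{a,-1}=h_{a-1}/C$, where $h_j\equiv(j+1)q^j\bmod C$ is the complete symmetric polynomial in the $s_i$. To the bracket $[\epsilon_{2n+2},[\epsilon_{2a+2},\epsilon_{2b+2}]]$ attach the function $s^nY_{a,b}$. If a combination of such brackets vanishes, then the attached function $P(s;t)$ satisfies
\begin{equation}\label{eq:ari}
\sum_{i\in\Z/4}V(t^{(i)})\bigl(P(u_i^2;t^{(i)})-P(u_{i+1}^2;t^{(i)})\bigr)=0
\end{equation}
whenever $u_0+u_1+u_2+u_3=0$. Here $t^{(i)}=(u_i+u_{i+1},u_{i+2},u_{i+3})$. Terms of $P$ independent of $s$ play no role, and we ignore them.

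Up to a scalar, the odd period polynomial of weight $22$ is
\[
r(x_1,x_2)=\sum_{n=1}^{10}r_nx_1^{2n-1}x_2^{21-2n}=2x_1x_2(x_1^2-x_2^2)^2R(x_1^2,x_2^2),
\]
where
\[
R(s,q)=\tfrac12(4s-q)(s-4q)(90s^5-29s^4q+34s^3q^2+34s^2q^3-29sq^4+90q^5).
\]
Theorem \ref{thm:HM} (4) with $\nu=1$ gives a relation
\[
\sum_{n=1}^{10}\frac{r_n}{22-2n}\,[\epsilon_{2n+2},[\epsilon_{24-2n},\epsilon_0]]+\Theta=0
\]
with $\Theta\in\fu^3$. Since its bidegree is $(23,3)$, $\Theta$ has the required shape. The attached function $P$ is $s(s-q)^2R/C$ plus a polynomial in $s,q,C$. We determine it in three steps.

\emph{Step 1.} In \eqref{eq:ari}, put $u=(\eta,\,t_1-\eta/2,\,t_2,\,t_3-\eta/2)$ and let $\eta\to0$. The terms $i=0,3$ tend to $V(P(s_3)-P(s_1))$. At the point $(-v-\eta,v,\eta)$ we have $VY_{a,b}=O(\eta)$ for $a,b\ge1$, and
\[
VY_{a,-1}=2a(v+\eta/2)^{2a-1}/\eta+O(\eta).
\]
Thus, with $\tilde r=x_1r$, the terms $i=1,2$ add up to
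\[
\eta^{-1}\bigl(\tilde r(t_1-\tfrac\eta2,t_3)+\tilde r(t_3-\tfrac\eta2,t_1)-\tilde r(t_2,t_3)-\tilde r(t_2,t_1)\bigr)+O(\eta).
\]
By the three-term relation for $r$ and Euler's identity, this tends to $-11r(t_1,t_3)$. Hence $V(P(s_3)-P(s_1))=11r(t_1,t_3)$. The polynomial
\[
P_0=11(1530q^5+5865q^2C)s^2-11(1350q^6+1873q^3C-1274C^2)s
\]
satisfies the same equation, as one checks using $t_1t_3=s_2-q$ and $\phi(s_2)=0$. So $P-P_0$ takes the same value at $s_1,s_2,s_3$, and
\[
P=P_0+\phi(s)\,(R/C+Q)
\]
with $Q\in\C[s,q,C]$ homogeneous of degree $4$, where $C$ has degree $3$.

\emph{Step 2.} Let $a>b>c\ge1$ have sum $10$. The Jacobi identity for $\epsilon_{2a+2},\epsilon_{2b+2},\epsilon_{2c+2}$ lets us change $Q$, without changing $\Theta$, by any multiple of the Schur polynomial in $s,s_1,s_2,s_3$ of the partition $(a-3,b-2,c-1)$. These four polynomials, together with $sq^3$, $q^4$ and $sC$, form a basis in degree $4$. We may therefore assume $Q=\xi_1sq^3+\xi_2q^4+\xi_3sC$.

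\emph{Step 3.} At $u=(1,1,2,-4)$ and $u=(1,1,3,-5)$, equation \eqref{eq:ari} gives
\[
220\xi_1+1744\xi_2=-9851459,\qquad836\xi_1+4880\xi_2=-27498235 .
\]
So $\xi_1=615/2$ and $\xi_2=-91001/16$. At $u=(2,-1,4,-5)$ it then gives $\xi_3=123913/16$.

Now compare the coefficients of $s^4$. Since $r_4=-4182$, we find
\[
-\frac{2091q^6}{C}+\frac{1173}2q^3+\frac{123913}{16}C=-\frac{2091}7\,\frac{h_6}C+\mu_1Y_{1,5}+\mu_2Y_{2,4},
\]
where $\mu_2$ is the coefficient of $[\epsilon_{10},[\epsilon_6,\epsilon_{10}]]$ in $\Theta$. We have $h_6=7q^6+20q^3C+C^2$, $Y_{1,5}=4q^3+C$ and $Y_{2,4}=2q^3-C$. Setting $(q,C)=(1,-4)$ gives $\mu_2=-717145/168\neq0$.
\end{proof}

\begin{rmk}
As a check, the same procedure in weight $12$ returns Pollack's cubic relation. In weight $18$ it returns the coefficient $-7150$, in the normalization of \cite{BMS16}.
\end{rmk}

\section{Structure of the Galois Lie algebra}\label{3}

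\subsection{Proof of a generation theorem}\label{3.1}

In this subsection, $c_3,c_5,\dots$ are arbitrary real numbers such that
\begin{equation}\label{eq:c}
c_3\ge\frac4{49},\qquad c_m\ge\Bigl(\frac{\sqrt7}{2\pi}\Bigr)^m\quad(m\ge5).
\end{equation}
For each $\m\in I$, choose $\sigma_{\m}\in\fu_{\m}$. We require $\sigma_{\m}\equiv e_{\m}\bmod\fu^2$ if $e_{\m}$ is ordinary, and
\[
\sigma_m\coloneqq\sigma_{(m,m)}\equiv z_m-c_me_m\bmod\fu^2\qquad(m\text{ odd}).
\]
Let $\fa\subset\fu$ be the subalgebra generated by the $\sigma_{\m}$. Let $\fb\subset\fl$ be the subalgebra generated by their classes, so that $\fb\subset\gr\fa$.

\begin{thm}\label{thm:gen}
The conclusions of Theorem \ref{thm:main} hold for $\fa$. The integer $\lambda$ is independent of the $c_m$ and the $\sigma_{\m}$.
\end{thm}

The main step is the following.

\begin{prp}\label{prp:J}
We have $J\subset\fb$.
\end{prp}

\begin{proof}
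Let $\mathsf S$ and $\mathsf O$ be the spans of the special and the ordinary elements. The $\bar\fl$-module $M=J/[J,J]$ is generated by $\mathsf O$. It suffices to show that its part of length $\ge2$ lies in $M'\coloneqq\sum_m\sigma_mM$, since $J\subset\fb$ then follows by induction on the length. Put $c_5'=c_5+\frac1{264}$ and $c_m'=c_m$ otherwise. Then $\sigma_m=z_m'-c_m'e_m$ in $\bar\fl$.

\emph{Step 1: a linear system.} Let $Z_m\colon\mathsf E_k\to\mathsf E_{m+1}\otimes\mathsf E_{m+k-1}$ be the map
\[
\epsilon(f)\mapsto\frac{b_{m+k-1}}{b_k}\,(\epsilon\otimes\epsilon)\bigl(D^{m-1}f(x_2,y_2)\bigr).
\]
For $o\in\mathsf O$, the tensor $Z_mo$ has no component in $\mathsf S\otimes\mathsf S$, because it has none of even diagonal bidegree. Define a map $\mathrm{pr}$ to $\mathsf S\otimes\mathsf O$ as follows: it is the identity on $\mathsf S\otimes\mathsf O$, minus the flip on $\mathsf O\otimes\mathsf S$, and zero on $\mathsf O\otimes\mathsf O$ and $\mathsf S\otimes\mathsf S$. Define an endomorphism $\Phi=\Phi_0+\Phi_1$ of $\mathsf S\otimes\mathsf O$ by
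\[
\Phi_0(e_m\otimes o)=\frac{\mathrm{pr}(Z_mo)}{c_m'},\qquad
\Phi_1(e_m\otimes o)=
\begin{dcases}\frac{e_5\otimes o}{264\,c_5'}&\text{if $m=5$,}\\0&\text{otherwise.}\end{dcases}
\]
Let $\varphi_r\colon\mathsf S^{\otimes r}\otimes\mathsf O\to M$ be the action map. Theorem \ref{thm:HM} (3) says that
\[
z_m'o=c_m'\,\varphi_1\Phi(e_m\otimes o).
\]
By Corollary \ref{cor:comm}, the $z_m'$ commute with $\mathsf S$. So we can move them to the right and eliminate them, and $\varphi_r$ maps onto the part of $M$ of length $r+1$. For a word $\omega$ in the special elements, we also have
\[
c_m'e_m\,\omega\,o\equiv z_m'\,\omega\,o=\omega\,z_m'o\bmod M'.
\]
For $r\ge1$ this means that $\varphi_r\circ(1-\Psi)$ has image in $M'$, where
\[
\Psi(e_m\otimes\omega\otimes o)\coloneqq\omega\otimes\Phi(e_m\otimes o).
\]
The map $\Psi$ preserves the total degree, and each graded piece is finite-dimensional. It is a permutation of the tensor factors followed by $1\otimes\Phi$. Hence it suffices to find Hermitian norms on $\mathsf S$ and $\mathsf O$ with $\|\Phi\|<1$, for then $1-\Psi$ is bijective.

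\emph{Step 2: the norm.} Give $\Sym^{k-2}H$ the $\mathrm{SU}(2)$-invariant norm in which monomials are orthogonal and $\|x^iy^j\|^2=\binom{i+j}i^{-1}$. Declare the $\mathsf E_k$ mutually orthogonal, with
\[
\|\epsilon(f)\|\coloneqq\frac{\|f\|}{|b_k|\sqrt{k-1}} .
\]
By Schur's lemma, $Z_m$ is a multiple of an isometry on $\mathsf E_k$. We have
\[
\|D^{m-1}x_2^{k-2}\|^2=\sum_{i=0}^{m-1}\binom{m-1}i\binom{m+k-3}i^{-1}=\frac{m+k-2}{k-1},
\]
so the multiple is $(|b_{m+1}|\sqrt m)^{-1}$, independently of $k$. The targets $\mathsf E_{m+1}\otimes\mathsf E_{m+k-1}$ are mutually orthogonal as $(m,k)$ varies. Since $m+1<m+k-1$, the map $\mathrm{pr}$ has norm at most one on their sum. Therefore, for $v=\sum_m v_m$ with $v_m\in e_m\otimes\mathsf O$,
\[
\|\Phi_0v\|^2\le\sum_m\theta_m\|v_m\|^2,\qquad
\theta_m\coloneqq\frac{1}{m\,(b_{m+1}c_m')^2\|e_m\|^2}=\binom{2m-1}m\Bigl(\frac{b_{2m}}{b_{m+1}c_m'}\Bigr)^2 .
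\]

\emph{Step 3: the estimate.} We have $|b_6/b_4|=1/42$, $b_{10}/b_6=1/1584$, and in general $|b_{2m}/b_{m+1}|<(2\pi)^{1-m}$. From \eqref{eq:c} we get $c_5'>0.017$ and
\[
\theta_3\le\frac{490}{576}<0.86,\qquad\theta_5<0.18,\qquad\theta_m<\pi^2\Bigl(\frac47\Bigr)^m<0.2\quad(m\ge7).
\]
We also get $\|\Phi_1v\|^2\le0.05\|v_5\|^2$. Hence
\[
\|\Phi v\|^2\le\tfrac{10}9\|\Phi_0v\|^2+10\|\Phi_1v\|^2\le0.96\,\|v\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Since $\bar\fl$ lives in diagonal bidegrees, Proposition \ref{prp:J} gives $\fa_{\n}=\fu_{\n}$ for every non-diagonal $\n$. The subalgebra $\fn\subset\fa$ generated by these components is stable under the diagonal components, so it is an ideal of $\fu$.

Take a relation from Lemma \ref{lmm:cubic}. Its total degree is $2n$ with $n=11$ or $13$. Apply $\ad(\epsilon_0)^{n-3}$ and drop all terms containing a non-diagonal generator. We obtain $A_2+A_3\in\fn$, where $A_r$ is a Lie polynomial of length $r$ and bidegree $(n,n)$ in $e_2,e_3,e_4,\dots$. The automorphism $(x,y)\mapsto(y,-x)$ preserves $\fn$ and multiplies $e_m$ by $(-1)^{m-1}$. Since $n$ is odd, it negates $A_2$ and fixes $A_3$. Hence $A_3\in\fn$, and the class of $A_3$ in $\fl$ lies in $\gr\fa$.

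Each Lie monomial of $\Theta$ contributes to $A_3$ a nonzero multiple of the same monomial with $\epsilon_{2m}$ replaced by $e_m$. By Lemma \ref{lmm:cusp}, only monomials in $e_3$ and $e_5$ survive in $\bar\fl$. With $w=[e_3,e_5]$, we conclude that
\[
[e_3,w],\ [e_5,w]\in\gr\fa/J .
\]

Let $\mathfrak e\subset\bar\fl$ be the subalgebra generated by the special elements. It is an ideal by Corollary \ref{cor:comm}, so $\bar\fl=\fb/J+\mathfrak e$. By Lemma \ref{lmm:cusp}, its part of length two is $\C w$, and its part of length three is spanned by the two brackets above. On $\mathfrak e$ we have $\ad\sigma_m=-c_m'\ad e_m$. So $\gr\fa/J$ contains all of $\mathfrak e$ in length $\ge3$. It follows that
\[
\fu^3\subset\fa,\qquad\fu^2\subset\fa+\C\,[e_3,e_5].
\]
The image of $\fa$ in $\fu^{\ab}$ is spanned by the $\sigma_{\m}$. This determines $\fa_{\n}$ for $\n\neq(8,8)$ and gives $\lambda\le1$.

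Finally, $\gr\fa$ and $\fb$ agree in length two, because the $\sigma_{\m}$ are independent in $\fu^{\ab}$. Thus $\lambda$ is the codimension of $\C[\sigma_3,\sigma_5]$ in $\bar\fl_{(8,8)}$. This bracket is nonzero by Theorem \ref{thm:HM} (1). Hence $\lambda=\dim\bar\fl_{(8,8)}-1$, which involves no choices.
\end{proof}

\begin{rmk}\label{rmk:lambda}
The proof shows that $\lambda=1$ if and only if $[e_3,e_5]\neq0$ in $\bar\fl$. The only cuspidal relation of degree $16$ does not involve this bracket, which is why we expect $\lambda=1$. The extra equation would be a factorization formula for a Galois character of length two.
\end{rmk}

\subsection{Proofs of the main theorems}\label{3.2}

From now on $c_m$ is the number defined in Section \ref{1}.

\begin{lmm}\label{lmm:c}
The numbers $c_m$ satisfy \eqref{eq:c}.
\end{lmm}

\begin{proof}
For $d=7$ and $d=8$, the first nonzero term of $L(m,\chi_K)-1$ is positive and exceeds the sum of the absolute values of the others. So $L(m,\chi_K)>1$. For $d\ge11$ we have $L(m,\chi_K)\ge2-\zeta(3)>(8/11)^{3/2}$. Hence $c_m\ge(\sqrt8/2\pi)^m$ for $d\ge8$, which suffices since $(\sqrt8/2\pi)^3>4/49$. For $d=7$ we have $B_{3,\chi_K}=48/7$, so $c_3=4/49$.
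\end{proof}

Both proofs use a path in $\mathcal M_{1,1}(\C)$ to identify the fibre at $E$ with the fibre at the cusp. The eigenbasis of Section \ref{1} differs from the integral basis by an element of $\mathrm{SL}(H)$, after changing the sign of $y$ if necessary. Such an element fixes $z_m$ and commutes with $\epsilon$, so Theorem \ref{thm:gen} applies in the eigenbasis.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma\in F^1G_K=G_{K(E[p^\infty])}$. We compute its image in the completion of $\fu^{\ab}$.

The $\mathsf E_k$-components record the action on the metabelian quotient of $\Pi$, so they are given by Nakamura's power series \cite[Theorem A]{Na95}. Let $\omega_\p$ and $\omega_{\bar\p}$ be the two components of an $O_K$-generator of the period lattice, as in \cite{IG24}. Up to a universal sign, that series is
\[
\sum_{\m\in I}\frac{\chi^{\E}_{\m}(\sigma)}{12\,(1-p^{m_1+m_2-2})}\,\frac{\omega_\p^{m_1-1}\omega_{\bar\p}^{m_2-1}}{(m_1-1)!\,(m_2-1)!}.
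\]
The factor $12$ appears because $\chi^{\E}_{\m}$ is defined by twelfth powers of Siegel units. For the action of the same $\sigma$ on the Tate curve, and with the same universal sign, the series is
\[
\sum_{m\ge3,\ \mathrm{odd}}t_m(\sigma)\,y^{m-1},\qquad t_m\coloneqq\frac{\chi_m}{(1-p^{m-1})\,(m-1)!},
\]
where $y$ is the vanishing cycle \cite{Na99}. By Theorem \ref{thm:HM} (2), the $z_m$-coordinate at the Tate curve is therefore $-t_m(\sigma)$. The two actions of $\sigma$ differ by an element of the geometric fundamental group of $\mathcal M_{1,1}$. So the $z_m$-coordinate at $E$ is also $-t_m(\sigma)$.

For odd $m$, the formula of Ishii and Goto \cite[Theorem 1.7]{IG24} states that
\[
\frac{\chi^{\E}_{(m,m)}}{1-p^{2m-2}}=-6\,\frac{B_{m,\chi_K}}m\,\frac{\chi_m}{1-p^{m-1}} .
\]
The determinant of $\omega_\p,\omega_{\bar\p}$ with respect to an integral basis has square $-1/d$. Hence $\epsilon((\omega_\p\omega_{\bar\p})^{m-1})=(-d)^{-(m-1)/2}e_m$, and the component of $\sigma$ in bidegree $(m,m)$ is
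\[
-t_m(\sigma)\,(z_m-c_me_m).
\]
By the hypothesis, the image of $\fg$ in $\fu^{\ab}$ is thus spanned by the ordinary elements and the $z_m-c_me_m$. Choose lifts $\sigma_{\m}\in\fg_{\m}$, and let $\fa\subset\fg$ be the subalgebra they generate. After embedding $\Q_p$ in $\C$, Theorem \ref{thm:gen} applies by Lemma \ref{lmm:c}.

It remains to show that $\fg=\fa$. If not, consider a bidegree of least total degree in which they differ. By Theorem \ref{thm:gen} it is diagonal, say $(n,n)$. By minimality $[\fg,\fg]$ and $[\fa,\fa]$ agree there, so $\dim\fg^{\ab}_{(n,n)}\ge2$. A linear form on $\fg^{\ab}_{(n,n)}$ defines an equivariant homomorphism $F^1G_K\to\Q_p(n)$ (cf. \cite{HM03,Is26}). By inflation and restriction, the dual of $\fg^{\ab}_{(n,n)}$ then embeds in $H^1(G_K,\Q_p(n))$. This space has dimension one by Soul\'e \cite{So81}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hodge}]
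The Hodge components $\delta_{\m}$ lie in $\fu_{\m}$ and generate $\fh$. By Theorem \ref{thm:gen} and Lemma \ref{lmm:c}, it suffices to compute them modulo $\fu^2$.

Consider the curve $\C/(\Z\tau+\Z)$ with $\tau$ varying in the upper half-plane, and let $x,y$ be the cycles $\tau,1$. Choose a real Levi subgroup of $\mathcal G$ that contains a maximal torus of the motivic Galois group at the cusp. The Hodge filtration is the translate of the split one by a unique $g(\tau)\in\mathcal U(\C)$, and $\delta(\tau)\equiv\operatorname{Im}\log g(\tau)$ modulo commutators. The $z_m$-coordinate of $\log g(\tau)$ is constant. By the description of the connection in \cite{HM20}, the $\mathsf E_k$-component is a primitive of
\[
\pm\frac2{(k-2)!}\,G_k(\tau)\,\epsilon\bigl((x-\tau y)^{k-2}\bigr)\,d\tau .
\]
Here $G_k$ is the Eisenstein series with constant term $-B_k/2k$. The sign is independent of $k$, and we omit it.

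The $\mathsf E_k$-component of $\delta(\tau)$ is therefore an $\mathrm{SL}_2(\Z)$-equivariant primitive of the imaginary part of this form. Such a primitive is unique. By \cite{Br18} it equals $(2\pi i)^{-k}\epsilon(\mathcal E_k(\tau))$, where
\[
\mathcal E_k(\tau)=\operatorname{Im}\tau\sum_{\substack{m_1+m_2=k\\m_1,m_2\ge1}}\ \sum_{(a,b)\neq(0,0)}\frac{(x-\tau y)^{m_1-1}(x-\bar\tau y)^{m_2-1}}{(a\tau+b)^{m_1}(a\bar\tau+b)^{m_2}} .
\]
By Poisson summation, $\mathcal E_k(it)$ is a polynomial in $t$ up to an exponentially small error, and its constant term is $2\pi\zeta(k-1)y^{k-2}$. The constant term of $\delta(it)$ is the invariant of the limit mixed Hodge structure at $\partial/\partial q$. By Theorem \ref{thm:HM} (2), the $z_m$-coordinate of $\delta(\tau)$ is therefore $-t_m$, where now
\[
t_m\coloneqq(2\pi i)^{-m-1}\,2\pi\,\zeta(m).
\]

Now let $\Z\tau+\Z=O_K$. The vectors $x-\tau y$ and $x-\bar\tau y$ span the two eigenlines, and their determinant is $\pm i\sqrt d$. Since $K$ has class number one and units $\pm1$, each sum $\sum_{\alpha\in O_K\setminus0}\alpha^{-m_1}\bar\alpha^{-m_2}$ is twice an absolutely convergent Euler product. So the $e_{\m}$-coordinate of $\delta$ is nonzero for every $\m$. For $\m=(m,m)$ with $m$ odd, it equals
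\[
(2\pi i)^{-2m}\cdot\frac{\sqrt d}2\cdot(i\sqrt d)^{m-1}\cdot2\,\zeta(m)L(m,\chi_K)=t_mc_m .
\]
Hence suitable nonzero multiples of the $\delta_{\m}$ satisfy the conditions imposed on the $\sigma_{\m}$ in Section \ref{3.1}.
\end{proof}

\subsection{Proofs of corollaries}\label{3.3}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The first assertion follows from Theorems \ref{thm:main} and \ref{thm:Hodge}. By Tsunogai \cite[Proposition 3.15]{Ts03}, the dimensions of $\fu$ in total degrees $4,6,8,10,12$ are $3,6,10,25,50$ (see also \cite[Remark 1.7]{Is26}). Theorem \ref{thm:main} removes one dimension in degree $6$ and one in degree $10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Choose a Levi subgroup of $\mathcal G$ that contains a maximal torus of the Zariski closure of the image of $G_K$. This identifies the Lie algebra of $U_n$ with the truncation of $\fu$ in total degree $\le n$. The Lie algebra of the image of $G_{K(E[p^\infty])}$ becomes the truncation of $\fg$. By Theorem \ref{thm:main}, the latter contains the truncation of $\fu^3$. Its codimension is at most $\lambda$ plus the number of odd $m$ with $3\le m\le n/2$, which is at most $n/4+1$.
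\end{proof}

\end{document}
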